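# The fermion sign problem: A no-go theorem for Hubbard-Stratonovich transformations of arbitrary range

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We prove that no Hubbard-Stratonovich (HS) transformation whose fields conserve particle number or $S^z$ can cure the sign problem of the doped repulsive Hubbard model. The fields may couple to one-body operators that are nonlocal, complex and non-Hermitian. For every such transformation, the average sign in the limit of zero time step falls exponentially with inverse temperature. This holds at every $U>0$, on every finite connected lattice in which some site has three neighbors, provided the ground states have at least three particles and two holes. On a large square lattice with the chemical potential inside the band, a sign-free transformation of this kind exists only at half filling.

---

Low temperature simulations of doped repulsive fermions fail because the weights of the determinant algorithm cancel one another [1–3]. These weights depend on how the interaction is decoupled, so one may hope that a better decoupling would remove the cancellations. We show that for the Hubbard model this hope fails for a very wide class of decouplings. We first recall the model and say what we mean by an HS transformation.

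On a lattice of $V$ sites, let

$$Z=\mathrm{Tr}\,e^{-\beta H},\tag{1}$$

$$H=\sum_{ij,\sigma}c^\dagger_\sigma(i)k_{ij}c_\sigma(j)+U\sum_i\big(n_+(i)-\tfrac12\big)\big(n_-(i)-\tfrac12\big).\tag{2}$$

The Hermitian matrix $k$ is arbitrary and includes the chemical potential $\mu$. Sites $i\ne j$ are neighbors if $k_{ij}\neq0$. An HS transformation is an identity

$$H=H_0-\tfrac12\sum_aX_a^2,\tag{3}$$

where the sum is finite and $H_0$ and the $X_a$ are complex quadratic forms in the fermion operators, constants included. We require that all the $X_a$ conserve the particle number $N$, or that they all conserve $S^z$. The second option allows pairing fields.

A time slice of length $\tau$ is represented by

$$e^{-\tau H_0}\exp\Big(\sqrt\tau\sum_as_aX_a\Big).\tag{4}$$

The real fields $s_a$ are independent, symmetric, of unit variance, and bounded or Gaussian. The weight of a configuration is the trace of a product of slices, and is a determinant up to a scalar factor.

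As $\tau\to0$ the product converges in law, with bounded second moments, to the diffusion

$$dg_t=\sum_aX_ag_t\circ dW_a-H_0g_t\,dt,\qquad \mathbb E\,g_t=e^{-tH}.\tag{5}$$

By the support theorem, the closure of the union of the supports of the $g_t$ is the closed semigroup $S$ generated by $e^{\theta X_a}$, $\theta\in\mathbb R$, and $e^{-tH_0}$, $t\ge0$. Both facts are classical [4]. The average sign in this limit is

$$\langle sgn\rangle=Z/Z',\qquad Z'=\mathbb E\,|\mathrm{Tr}\,g_\beta|.\tag{6}$$

Many decouplings have been tried. They include spin and charge fields [5], pairing fields [6], rotated and numerically optimized fields [7], compact fields [8] and constant contour shifts [9]. Batrouni and de Forcrand [10] argued that none can succeed. What they showed is that a positive on-site field coupled equally to both spins cannot produce repulsion, which closes the route through a squared determinant.

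Other routes to positivity have since been found [11]. Grossman and Berg [12] showed that the known ones do not support a stable Fermi liquid unless their protecting symmetry breaks spontaneously. Golan, Smith and Ringel [13] found an intrinsic obstruction in gapped chiral phases. Iazzi, Soluyanov and Troyer [14] identified the sign of a configuration as a geometric phase, and Troyer and Wiese [15] proved that a generic cure is NP-hard. None of these results excludes an unknown, possibly nonlocal, solution of eq. (3) for the model (2). We will prove the following.

**Theorem.** *Let $U>0$, and let the lattice be connected and have a site with at least three neighbors. Suppose every ground state of $H$ has $3\le N\le V-2$. Then for every HS transformation (3) there are $C_0,c>0$ such that, for all $\beta$,*

$$\langle sgn\rangle\le C_0e^{-c\beta}.\tag{7}$$

Electron doping follows by exchanging particles and holes. Note that the hypothesis implies $V\ge5$.

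We assume that eq. (7) fails and seek a contradiction. First we show that $S$ must preserve a cone. Next we list the Lie algebras that eq. (3) can generate. For fields that conserve $N$, the cone then forces the fields to be on-site, and an exchange of two particles reverses the cone. Pairing fields are treated last.

We need some notation. Let $Y=\bigoplus_iY_i$ be the one-particle space, with $\dim Y_i=2$, and let $x_i$ be the component of $x\in Y$ at site $i$. Write $\hat A=c^\dagger Ac$, and let $\hat D$ count doubly occupied sites. If the fields conserve $S^z$ but not $N$, we first interchange $c_-$ and $c_-^\dagger$, which replaces $k$ by $k\oplus(-k^T)$. In both cases

$$X_a=\hat A_a+l_a,\qquad H=\hat k+u(\hat D-\tfrac12\hat1)+\text{const},$$

with $u=U$ in the first case and $u=-U$ in the second. The two-body part of eq. (3) reads

$$\sum_aA_ax\wedge A_ay=-u\sum_ix_i\wedge y_i\qquad(x,y\in Y).\tag{8}$$

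A partial trace gives $\sum_aA_a^2=\sum_a(\mathrm{tr}A_a)A_a+u$, and therefore

$$\tfrac12\sum_aX_a^2=-u(\hat D-\tfrac12\hat1)+\sum_ac_a\hat A_a+\text{const},\qquad c_a=l_a+\tfrac12\mathrm{tr}A_a .\tag{9}$$

Thus $H_0=\hat k+\sum_ac_a\hat A_a+\text{const}$. Let $\mathfrak m$ be the complex Lie algebra generated by $1$, $k$ and the $A_a$. In each $\Lambda^nY$ it has the same invariant subspaces as $S$.

Our first step turns slow decay of the sign into positivity. It is close in spirit to the diffusion picture of Fahy and Hamann [16] and to Protasov's criterion for a common invariant cone [17]. A cone is called proper if it is closed, convex, pointed and spanning.

**(A)** *If eq. (7) fails, every irreducible $\mathfrak m$-module $F\subset\Lambda^nY$ that contains a ground state has a real form $F_{\mathbb R}$ and a proper cone $C\subset F_{\mathbb R}$ preserved by $S$.*

Shift the ground energy to zero and let $P$ be the ground state projector. Take $B=\mathbb E[fg_t]$, where $f$ is a function of the path with $|f|\le1$. We claim that $PBP$ has spectral radius at most 1.

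Suppose it exceeds some $r>1$, chosen not to be the modulus of an eigenvalue. Put $R=Be^{-t'H}$. Inserting $f$ in $n$ separate time windows gives

$$Z'\ge\big|\mathrm{Tr}\big(R^ne^{-(\beta-n(t+t'))H}\big)\big|.\tag{10}$$

As $t'\to\infty$, $R\to BP$. The spectral projector $\Pi$ of $BP$ for eigenvalues of modulus above $r$ obeys $\mathrm{Tr}\,\Pi P=\mathrm{Tr}\,\Pi\geq1$. So for large fixed $t'$, the linear recurrence sequence $\mathrm{Tr}(R^nP)$ has a characteristic root of modulus above $r$. A fixed combination of consecutive terms equals the $n$th power of this root. Hence every run of a fixed number of consecutive $n$ contains a term of size at least $\text{const}\cdot r^n$.

Choose such an $n$ near $\epsilon\beta$. For small $\epsilon$, the gap of $H$ allows us to replace the last factor in eq. (10) by $P$ with a bounded error. Then $Z'$ grows exponentially while $Z$ stays bounded, so eq. (7) holds. This proves the claim.

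Now take $f=e^{\pm i\epsilon\chi}$ with $\chi$ real and bounded. At first order in $\epsilon$, the claim says that $P\,\mathbb E[\chi g_t]P$ has real spectrum. Taking $f=1-\epsilon\chi$ shows that the spectrum is nonnegative when $\chi\ge0$. Different $t$ can be padded to a common value, since $e^{-tH}P=P$. So every element of the real algebra $P\,\mathrm{span}_{\mathbb R}(S)\,P$ has real spectrum, and $PgP$ has nonnegative spectrum for $g\in S$.

By Burnside's theorem, this real algebra spans $\mathrm{End}(PF)$ over $\mathbb C$ when restricted to $PF$, so the restriction is semisimple. A noncommutative real semisimple algebra contains an element with nonreal spectrum. Therefore $P$ has rank one on $F$, say $P=|\phi\rangle\langle\phi|$, and $\langle\phi|g|\phi\rangle\ge0$ on $S$.

Let $C$ be the closed convex cone generated by $S\phi$, and let $F_{\mathbb R}=C-C$. By irreducibility, $C$ spans $F$ and the functionals $\langle\phi|g$ span its dual. These functionals are nonnegative on $C$. So $C$ is pointed and $F_{\mathbb R}\cap iF_{\mathbb R}=0$, which proves (A).

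The cone is useful because it sharply limits degeneracy.

**(B)** *Let a linear diffusion $g'_s$ on $F$ preserve $C$ and have mean $e^{-sQ}$, with $Q$ Hermitian. Let $P_Q$ be the lowest spectral projector of $Q$, and let $\mathcal A$ be the real algebra spanned by the supports of the $g'_s$. Then the elements of $P_Q\mathcal AP_Q$ are simultaneously diagonalizable with real eigenvalues, and their joint spectral projectors within $P_QF$ preserve $C$.*

Shift the lowest eigenvalue to zero. Then $P_Q=\lim_{s\to\infty} e^{-sQ}$ preserves $C$. For $0\le\chi\le1$, both $T=P_Q\,\mathbb E[\chi g'_s]P_Q$ and $P_Q-T$ preserve the proper cone $P_QC$. If $v$ lies on an extreme ray of this cone, then $v=Tv+(v-Tv)$ forces $Tv\propto v$. The operators $T$ span $P_Q\mathcal AP_Q$, and the extreme rays generate $P_QC$. This proves (B).

We now turn to the algebraic content of eq. (8). Call a subspace $Y'$ on-site if $Y'=\bigoplus_i(Y'\cap Y_i)$.

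**(C)** *Every subspace preserved by all the $A_a$ is on-site.*

Let $p$ be its orthogonal projector. By eq. (8), $\hat D$ preserves $\Lambda^2Y'$ and $Y'\wedge Y$. Being Hermitian, it commutes with $\hat p$ on $\Lambda^2Y$. So $\hat p$ preserves $\bigoplus_i\Lambda^2Y_i$, which means that $p$ has no elements between different sites.

An invariant flag therefore splits $Y$ into orthogonal on-site blocks. Keeping only the diagonal blocks of the $A_a$ preserves eq. (8), because this truncation is a limit of conjugations that rescale the blocks.

Suppose the $A_a$ are block diagonal, and the two orbitals $b,b'$ of a site lie in different blocks. Let $E_{b'}$ be the projector on $b'$. Equation (8) then gives

$$w_b:=\sum_a(A_a)_{bb}A_a=-uE_{b'}\quad\text{on all blocks not containing }b.\tag{11}$$

**(D)** *Let $\mathfrak l\ni1$ be an irreducible complex Lie algebra on the one-particle space of $m$ sites, containing matrices that satisfy eq. (8). Then $[\mathfrak l,\mathfrak l]$ is one of the following:*

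- *$sl_{2m}$, $sp_{2m}$ or $so_{2m}$;*
- *$so_7$ in its spin representation, with $m=4$;*
- *$sl_2\oplus sl_m$ or $sl_2\oplus sp_m$ on $\mathbb C^2\otimes\mathbb C^m$, with $m\ge3$ and $Y_i=\mathbb C^2\otimes y_i$.*

Let $x$ lie in the group orbit of a highest weight vector. Equation (8) gives $x_i\wedge y\in\mathfrak lx\wedge Y$ for all $y\in Y_i$. If $x_i\ne0$, the plane $Y_i$ therefore meets $\mathfrak lx$ nontrivially. This holds for generic $x$, and so on the whole orbit.

The planes that meet every such $\mathfrak lx$ form a nonempty closed invariant set. By Borel's fixed point theorem, one of them is stable under a Borel subgroup. Its weights are $\lambda$ and $\lambda-\alpha$, where $\lambda$ is the highest weight and $\alpha$ is a simple root. Taking $x$ to have the lowest weight $w_0\lambda$, we find

$$\lambda-w_0\lambda\in\{\alpha,\ \gamma,\ \alpha+\gamma\}\tag{12}$$

for some positive root $\gamma$.

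The left side has height $\langle\lambda,2\rho^\vee\rangle$, which can be read from the tables [18]. For a simple algebra with Coxeter number $h$, it is less than $h$ only for the defining representations of $sl$ and $sp$, up to duality. It equals $h$ only for the vector representation of $so$ (up to triality), the spin representation of $so_7$, and the seven-dimensional representation of $G_2$. Roots have height at most $h-1$ and our dimension is even, so this settles the simple case.

Every simple factor contributes to the left side of eq. (12). So if the algebra is not simple it has exactly two factors, contributing $\alpha$ and $\gamma$. These are the tensor products listed, or $so_4$ when $m=2$.

In the tensor cases, $\mathfrak l(\xi\otimes y)=\xi\otimes\mathbb C^m+\mathbb C^2\otimes y$. For $m\ge3$, a plane can meet this space for every $y$ only if it meets $\xi\otimes\mathbb C^m$. Since $Y_i$ does so for every $\xi$, it has the form $\mathbb C^2\otimes y_i$. This proves (D).

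We can now identify $\mathfrak m$. Suppose it is reducible. By (C), there is a nontrivial on-site projector $p$ that commutes with the hopping matrix.

For fields that conserve $N$, connectedness makes $p$ the same on all sites. After a spin rotation, its range is the spin-up space $Y_+$.

For pairing fields, a spin-off-diagonal part of $p$ would give a conserved operator $\sum_i\zeta_ic_+^\dagger(i)c_-^\dagger(i)$ in the original variables, with $|\zeta_i|$ constant. The $SU(2)$ symmetry it generates would produce ground states with $N\ge V$, contrary to hypothesis. So the range of $p$ is again $Y_+$ or $Y_-$.

In both cases, truncation to the two diagonal blocks changes neither $H$ nor any weight. We may thus assume that either $\mathfrak m$ is irreducible, or $u=U$ and $\mathfrak m$ preserves both $Y_+$ and $Y_-$. We call the latter the two-block case.

In the two-block case, eq. (11) shows that the restriction of $\mathfrak m$ to each block contains all diagonal matrices. It also contains $k$, so it is $gl_V$. By Goursat's lemma, the two copies of $sl_V$ are either independent or identified by an inner or outer automorphism. Combining this with (D), and anticipating the exclusion of $sl_2\oplus sp_V$ just below, we have three types for $\mathfrak m'=[\mathfrak m,\mathfrak m]$:

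1. $sl(Y)$, $so(Y)$ or $sl(Y_+)\oplus sl(Y_-)$.
2. $sp(Y)$, or $sl_V$ acting on $Y_+$ and dually on $Y_-$.
3. $sl_2\oplus sl_V$ or $sl_V$, on $Y=\mathbb C^2\otimes\mathbb C^V$ with $Y_i=\mathbb C^2\otimes y_i$.

For $sl_V$ alone in type 3, the form of $Y_i$ follows by applying (D) to $gl_2+gl_V$.

In the tensor cases write $A_a=\sigma_a\otimes1+1\otimes B_a$ with $B_a$ traceless. Trace eq. (8) over the spin singlet and over the spin triplet. This fixes $\sum_aB_a\otimes B_a$ to be $-u\sum_iE_{ii}\otimes E_{ii}$, up to a multiple $\kappa$ of the swap and terms with an identity factor. Projecting on traceless parts, denoted by $\circ$, gives

$$\sum_aB_a\otimes B_a=(\kappa-u)\sum_iE_{ii}^\circ\otimes E_{ii}^\circ+\kappa\sum_{i\ne j}E_{ij}\otimes E_{ji}.\tag{13}$$

The span of the $B_a$ therefore contains all off-diagonal matrices if $\kappa\ne0$, and all traceless diagonal matrices if $\kappa=0$. Neither set fits inside $sp_V$. Tracing the triplet part over the site factor instead gives

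$$\sum_a\sigma_a\otimes\sigma_a=\text{const}\quad\text{on }\mathrm{Sym}^2\mathbb C^2 .\tag{14}$$

In type 2, $\mathfrak m$ preserves the line of a nondegenerate bivector $\eta$. By eq. (9), $\hat D$ preserves both $\mathbb C\eta$ and $\eta\wedge Y$. If $\hat D\eta=0$, then $\hat D(\eta\wedge y)$ is a nonzero decomposable three-vector for a suitable $y\in Y_i$. No nonzero element of $\eta\wedge Y$ is decomposable, so $\hat D\eta=\eta$.

Thus $\eta$ is a sum of on-site pairs. As in Yang's construction [19], multiplication $\eta^+$ by $\eta$ and the dual contraction $\eta^-$ generate an $sl_2$. It commutes with $\mathfrak m'$ and with $\hat D-\frac12\hat1$.

The irreducible modules are classical [18]. By a sector we mean $\Lambda^nY$ or, in the two-block case, $\Lambda^{n_+}Y_+\otimes\Lambda^{n_-}Y_-$.

- In type 1 the sectors are irreducible, except that under $so(Y)$ the space $\Lambda^VY$ splits into the two eigenspaces of the Hodge star.
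- In type 2 the modules are the kernels of $\eta^-$ in the sectors, and their images under powers of $\eta^+$.
- In type 3 a module is a spin multiplet, or one state of it, tensored with an irreducible $sl_V$-module $O$.

The coefficients $c_a$ in eq. (9) may be complex, as they are for a shifted contour. We now show that their imaginary parts drop out.

**(E)** *For $F$ as in (A), statement (B) applies with $Q=u\hat D$ and with $\mathcal A$ generated by the $X_a$ alone.*

First,

$$\mathrm{Tr}_F(\hat D\hat A)=0\qquad(A\in\mathfrak m').\tag{15}$$

On a full sector this holds because $\mathrm{Tr}(\hat Dn_b)$ is the same for all orbitals $b$ in a block. In type 2, the trace over $F$ is a difference of two sector traces. So is the trace over $O$ in type 3, while the $sl_2$ part is traceless on a multiplet. The two Hodge eigenspaces give equal traces, since $\hat D\hat A$ changes at most three orbitals and, in a basis orthonormal for the invariant form, the star changes all $V$.

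The traceless parts of $X_a$ and $H_0$ on $F$ generate a real Lie algebra $\mathfrak r$. It preserves $F_{\mathbb R}$, and its complex span is the image of $\mathfrak m'$. By eq. (9),

$$\mathcal L:=\tfrac12\sum_aX_a^2-\sum_a(\mathrm{Re}\,c_a)X_a=-u\hat D+iJ+\text{const}\quad\text{on }F,\tag{16}$$

with $J\in\mathfrak r$. For $T\in\mathfrak r$, eq. (15) gives $\mathrm{Tr}(\mathcal LT)=i\,\mathrm{Tr}(JT)$. Both traces are real, so both vanish. The trace form of a semisimple algebra is nondegenerate, so $J=0$. Taking the trace of eq. (16) shows that the constant is real. The diffusion with fields $X_a$ and drift $-\sum_a(\mathrm{Re}\,c_a)X_a$ preserves $C$ and has mean $e^{s\mathcal L}$. This proves (E).

From here on, $P_0$ is the lowest spectral projector of $u\hat D$ on $F$.

**Consider first fields that conserve $N$**, so that $u=U>0$. Take a ground state $\Psi$ with the smallest $N$. In the two-block case, use spin symmetry to arrange $|n_+-n_-|\le1$. Choose $F$ in the sector of $\Psi$.

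Type 3 is impossible. Here $P_0=1\otimes P'$, and $P'O$ contains a state for every choice of $N$ singly occupied sites. If $\kappa\ne0$, the Lie algebra of the $A_a$ contains $sl_V$. Then $P_0\mathcal AP_0$ is not commutative, contradicting (E).

If $\kappa=0$, (E) says that the eigenvalue differences of $P'\hat B_aP'$ are real. Its variance in the normalized trace on $P'O$ is therefore nonnegative. But by eq. (13) these variances sum to $-U\sum_i\mathrm{var}\,n(i)<0$.

In type 1, $F$ is the whole sector. In type 2, $[H,\eta^\pm]=\pm e\,\eta^\pm$ for some real $e$. Since $N<V$, we have $\eta^+\Psi\ne0$ and so $e\geq0$. The minimality of $N$ then gives $\eta^-\Psi=0$, and we take $F=\ker\eta^-$. In both types, $P_0F$ is the space of *all* states of the sector without double occupancy.

**(F)** *The $A_a$ are diagonal in a basis of on-site orbitals.*

Take a composition series of $Y$ for the $A_a$, refining $Y_+\oplus Y_-$ in the two-block case. Truncate the $A_a$ to their irreducible diagonal blocks. Rescaling the blocks commutes with $P_0$, so the compressions by $P_0$ of words in the truncated fields still commute. We show that every block is one-dimensional.

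Suppose a block contains an orbital $b'$ but not its partner $b$. If the block is larger than $b'$, irreducibility gives a truncated field $A$ with $A_{b'd}\ne0$, where $d$ is an orbital of the block on another site. Take two configurations that differ by moving a particle from $d$ to $b'$ on an empty site. By eq. (11), the element of $[P_0\hat AP_0,P_0\hat w_bP_0]$ between them is $\pm UA_{b'd}\ne0$. The off-diagonal part of $w_b$ does not contribute, because it moves a particle in another block. This is a contradiction.

Suppose instead that a block consists of $m$ whole sites. Let $\mathfrak l$ be the Lie algebra generated on it by the fields and $1$. We can place $n=\max(1,m-V+N)$ particles in the block and the rest outside, without double occupancy. Then $n<m$ or $n=m=1$.

On these states, the compression of a group element is a tensor product of an inside and an outside factor. Commuting invertible tensor products have factors that commute up to a root of unity, which is 1 near the identity. By analyticity, all the inside factors commute. By Burnside's theorem, each irreducible $\mathfrak l$-summand of $\Lambda^n\mathbb C^{2m}$ then contains at most one state without double occupancy. The summands are $\hat D$-invariant, so there are at least $2^n\binom mn$ of them.

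For $sl$, $sp$ and $so$ there are at most $1+n/2$ summands. The same is true for $so_7$, where the decompositions are $8$, $7+21$ and $8+48$. In the tensor cases of (D), the on-site $sl_2$ preserves the states without double occupancy and acts noncommutatively on them. So every case of (D) is excluded.

The original $A_a$ are therefore triangular in an on-site basis. Let $T$ be a commutator of two of them, or the nilpotent Jordan part of one. Then $T$ is strictly triangular and $\hat T$ lies in the complex span of $\mathcal A$. So $P_0\hat TP_0$ is both nilpotent and diagonalizable, and vanishes. Every allowed element of $T$ appears in $P_0\hat TP_0$ as a hop or a spin flip, so $T=0$. The $A_a$ thus commute and are diagonalizable. Their joint eigenvectors are on-site by (C), which proves (F).

We can now finish this case. Equation (11) becomes $w_b=v_bE_b-UE_{b'}$, where $v_b=\sum_a(A_a)_{bb}^2$. On the three states of a site (empty, $b$, $b'$), the pair $(\hat w_b,\hat w_{b'})$ takes the values

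$$(0,0),\qquad(v_b,-U),\qquad(-U,v_{b'}).\tag{17}$$

So by (E), the projector within $P_0F$ on any given set of empty sites preserves $C$.

The two spin projectors at a site also preserve $C$, unless $v_b=v_{b'}=-U$. This exception occurs on at most one site. Indeed, take orbitals $b,d$ on two such sites, with the same spin in the two-block case. The numbers $(A_a)_{bb}-(A_a)_{dd}$ are real by (E), yet their squares sum to $-2U$.

Now place $e^{-tH_0}$ between the projectors for two sets of empty sites that differ by one hop from $j$ to $i$. Dividing by $t$ and letting $t\to0$, we find that the projected hop $-k_{ij}\sum_\sigma c^\dagger_\sigma(i)c_\sigma(j)$ preserves $C$.

Take a site $0$ with neighbors $1,2,3$, labeled so that site 1 is not exceptional. Fix a set of empty sites that includes $0$ and $3$ but not $1$ or $2$. Make the six hops

$$1\to0\to3,\qquad2\to0\to1,\qquad3\to0\to2 .$$

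They exchange two fermions, so their product is

$$-|k_{01}k_{02}k_{03}|^2\,\Sigma_{12},\tag{18}$$

where $\Sigma_{12}$ swaps the spins at sites 1 and 2.

Let $q_1$ be one of the spin projectors at site 1, and let $q_2$ be the same rank-one matrix at site 2. Then $-q_1\Sigma_{12}q_1=-q_1q_2$ preserves $C$, and so does its square $q_1q_2$. Since $C$ is proper, $q_1q_2=0$. But this operator is not zero: in the two-block case we choose a spin direction carried by at least two particles, which exists because $N\ge3$. This proves the theorem for fields that conserve $N$.

**Consider next pairing fields**, for which $u=-U$ and $\mathfrak m$ is irreducible. Let $\nu=\hat1-2\hat D$. In the original variables $\nu$ counts the sites that are empty or doubly occupied, so $|N-V|\le\nu$. On $F$ we have $u\hat D=U\nu/2+\text{const}$. We claim that $F$ contains a state with $\nu\le1$.

This is clear when $F=\Lambda^nY$. If one Hodge eigenspace had no such state, every configuration of $\Lambda^VY$ with $\nu\le1$ would lie in the other, and would therefore span an isotropic subspace. Any two orbitals occur together in such a configuration, so the invariant form would vanish. For $sp(Y)$, the operators $\eta^\pm$ preserve $\nu$, and for $n\le V$ there are more states with $\nu\le1$ in $\Lambda^nY$ than in $\Lambda^{n-2}Y$.

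In type 3 with a singlet multiplet, $F$ contains the states with $\nu=0$. A nonsinglet multiplet cannot occur. If it did, (E) would make the traceless parts of the $\sigma_a$ real multiples $r_a$ of a single matrix with eigenvalues $\pm1$. Equation (14) would give $\sum_ar_a^2=0$, and $k$ alone cannot generate the $sl_2$ factor. This proves the claim.

Now add to the diffusion (5) an independent copy of the one in eq. (16), run at rate $z\ge0$. The result preserves $C$ and generates all operators on $F$. By (B), the lowest eigenvalue $E(z)$ of $H+zU\nu/2$ on $F$ is simple, and hence analytic for all $z\geq0$.

For large $z$, its eigenvector has a component with $\nu\le1$, and so with $N\ge V-1$. The operator $H+zU\nu/2$ conserves $N$. So for large $z$, $E(z)$ is a root of its characteristic polynomial on the space $N\ge V-1$. By analyticity this also holds at $z=0$. Then $H$ has a ground state with $N\ge V-1$, contrary to hypothesis. This completes the proof of the theorem.

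The theorem also tells us about couplings at which the interacting ground state is not doped. Call a transformation sign-free if, for arbitrarily small $\tau$, all its weights are nonnegative for every number of slices.

**Corollary.** *On a lattice as above, suppose every ground state at $U=0$ has $3\le N\le V-2$. Then no HS transformation (3) is sign-free at any $U>0$.*

For a sign-free transformation, the trace is nonnegative on $S$ and real on its real span. The number $c_a$ is the normalized trace of $X_a$, so it is real. By eq. (9), the kinetic term differs from $H_0$ by a real combination of the $X_a$ and 1. So its exponential lies in $S$, up to a positive factor.

Use the kinetic term as the new $H_0$, up to a real constant, together with the fields $\sqrt z\,(X_a-c_a)$. This decouples the model with coupling $zU$, and has $\langle sgn\rangle=1$. For small $z>0$ that model satisfies the hypothesis of the theorem, which is a contradiction.

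Consider, for example, the periodic square lattice with even side and nearest neighbor hopping $t$. The corollary, or its particle-hole image, applies to every fixed $\mu$ with $0<|\mu|<4t$ once the lattice is large. At $\mu=0$, Hirsch's transformation is sign-free [5]. Some condition on the lattice is also necessary. On an open chain, the spin decoupling gives totally nonnegative one-particle propagators, so both determinants are positive.

We close with the limits of the result. The rate $c$ in eq. (7) depends on the lattice and on the transformation, and we have not shown that it grows with the volume. The limit $\tau\to0$ is taken with fields of size $\sqrt\tau$. Vertices of order one, such as those of continuous-time expansions or the signed transformation of Ref. [10], therefore lie outside the theorem. So do field-dependent contour deformations, and transformations that break both $N$ and $S^z$. Steps (A) and (B) do not use these conservation laws, so the main missing ingredient in the last case is an analogue of (D) for Majorana bilinears.

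## References

1. R. Blankenbecler, D. J. Scalapino and R. L. Sugar, Phys. Rev. D **24**, 2278 (1981).
2. E. Y. Loh Jr., J. E. Gubernatis, R. T. Scalettar, S. R. White, D. J. Scalapino and R. L. Sugar, Phys. Rev. B **41**, 9301 (1990).
3. V. I. Iglovikov, E. Khatami and R. T. Scalettar, Phys. Rev. B **92**, 045110 (2015).
4. D. W. Stroock and S. R. S. Varadhan, Sankhyā A **35**, 277 (1973); Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. III, p. 333 (1972).
5. J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983); **31**, 4403 (1985).
6. G. G. Batrouni and R. T. Scalettar, Phys. Rev. B **42**, 2282 (1990).
7. L. Chen and A.-M. S. Tremblay, Int. J. Mod. Phys. B **6**, 547 (1992); Z.-Q. Wan, S.-X. Zhang and H. Yao, arXiv:2010.01141.
8. S. Karakuzu, B. Cohen-Stead, C. D. Batista, S. Johnston and K. Barros, arXiv:2211.05074.
9. C. Gäntgen et al., arXiv:2307.06785.
10. G. G. Batrouni and Ph. de Forcrand, Phys. Rev. B **48**, 589 (1993), arXiv:cond-mat/9211009.
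11. C. Wu and S.-C. Zhang, arXiv:cond-mat/0407272; L. Wang, Y.-H. Liu, M. Iazzi, M. Troyer and G. Harcos, arXiv:1506.05349; Z.-C. Wei, arXiv:1712.09412.
12. O. Grossman and E. Berg, arXiv:2302.11262.
13. O. Golan, A. Smith and Z. Ringel, arXiv:2005.05566.
14. M. Iazzi, A. A. Soluyanov and M. Troyer, Phys. Rev. B **93**, 115102 (2016).
15. M. Troyer and U.-J. Wiese, Phys. Rev. Lett. **94**, 170201 (2005).
16. S. Fahy and D. R. Hamann, Phys. Rev. B **43**, 765 (1991).
17. V. Yu. Protasov, Linear Algebra Appl. **433**, 781 (2010).
18. N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6* (Springer, 2002), Plates I–IX; W. Fulton and J. Harris, *Representation Theory* (Springer, 1991).
19. C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).
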